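\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\UL}{\mathsf{UL}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\TIUSP}{\mathsf{TIME}\text{-}\mathsf{USPACE}}
\newcommand{\pUSP}{\mathsf{poly}\text{-}\mathsf{USPACE}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\Lookup}{\mathsf{Lookup}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\total}{\mathit{total}}

\title{Trading Determinism for Time by Paying for Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kallampally and Tewari proved in $2016$ that every language in $\NL$ is
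accepted by an unambiguous machine working within polynomial time and
$\calo(\log^2 n)$ space at once. Their proof, like the later improvements,
first makes a graph min-unique and then applies double inductive counting.

In this paper we give a short, self-contained proof based on a single
recurrence. We run Savitch's recursion with guessed midpoints and charge for
each guess and for each missing edge. The cheapest run is unique because its
first guess is a digit of its cost, and one sum of costs certifies all the
cheapest runs at a given depth.
\end{abstract}

\section{Introduction}

Directed graph reachability is complete for nondeterministic logspace ($\NL$).
Graph search solves it in polynomial time but stores a linear number of bits.
Savitch's algorithm stores only $\calo(\log^2 n)$ bits \cite{Sav70}, but it
tries every midpoint at every level of its recursion and so takes
quasipolynomial time.

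Guessing the midpoints restores polynomial time. The difficulty is to do this
{\em unambiguously}, that is, with at most one accepting computation on each
input. Reinhardt and Allender showed that unambiguous logspace ($\UL$) with
polynomial advice contains $\NL$ \cite{RA00}. Without advice, Kallampally and
Tewari obtained an unambiguous polynomial time algorithm with Savitch's space
bound \cite{KT16}. Van Melkebeek and Prakriya lowered the space to
$\calo(\log^{3/2} n)$ \cite{vMP17}, and Hoza has recently proved that
$\NL=\UL$ \cite{Hoz26}.

\subsection{Main Result}

We give a simpler proof of the theorem of Kallampally and Tewari.

\begin{theorem}[\cite{KT16}]
\label{thm:main}
$\NL \subseteq \pUSP(\log^2 n)$.
\end{theorem}

Our contribution is the proof and not the bound. The only outside fact it uses
is that reachability is $\NL$-complete under logspace reductions.

\subsection{Min-uniqueness and Earlier Proofs}

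A weighted graph is {\em min-unique} if no two paths with the same endpoints
tie for the minimum weight. The proofs above have two stages. The first finds
weights that make the graph min-unique. The second decides reachability by a
form of the {\em double inductive counting} of \cite{RA00}, which extends the
method of Immerman and Szelepcs\'enyi \cite{Imm88,Sze88}. It grows a ball
around the source, guesses which vertices lie in the ball, and checks its
guesses against two numbers, the size of the ball and the sum of the distances
to its members.

In \cite{KT16} the weights come from $\log n$ rounds of hashing modulo primes.
Each prime is found by testing candidates for min-uniqueness, and the counting
needs an extra routine to skip the weight values that do not occur. Hoza, as
described in \cite{PV26}, builds a family of weight functions from an
error-correcting code and shows that a random member is likely to work. The
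simplest earlier proof of Theorem~\ref{thm:main} known to us, and the closest
to ours, is the {\em shifting} construction in \cite{vMP17}. It passes to a
layered graph, weights each vertex by its index times a scale depending on its
layer, and then runs a version of the Reinhardt--Allender algorithm for long
weights.

Two of our ideas come from this work. Our charges for midpoints are a variant
of the shifting weights of \cite{vMP17}, and the use of a known sum to force
many guesses to be optimal is from \cite{RA00}. Keeping the midpoint in the
lowest digit is also a standard way to find witnesses for min-plus products
\cite[Section~3]{Zwi02}, and replacing missing edges by expensive ones is
folklore.

What we add is that, placed directly inside Savitch's recursion, these ideas
are the whole proof. There is no layered graph and no separate counting
algorithm. We grow no ball, count no vertices, and never guess whether a vertex
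is reachable. All that remains of double inductive counting is one sum, updated
$\log n$ times by the same recursion that gives uniqueness. As in the shifting
construction, no hashing and no search for weights is needed.

\subsection{Overview of the Proof}

To travel from $u$ to $v$ in $2^j$ steps, guess a midpoint $x$, pay a charge
proportional to $x$, and recurse on both halves. A step along a missing edge is
allowed, at a very high price. Thus no run ever fails, and reachability can be
read off the least cost.

The charge for $x$ occupies a base $n$ digit below everything paid in the
recursive calls. The cost therefore determines $x$, and so the cheapest run is
unique. Now suppose that we know the sum of the least costs over all pairs
$(u,v)$. Run the recursion once for every pair and insist on that sum. Exactly
one computation survives, and it reveals any least cost we want. This lets us
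compute the sum for $2^{j+1}$ steps.

Section~\ref{sec:prelim} fixes our conventions and Section~\ref{sec:result}
contains the proof.

\section{Preliminaries}
\label{sec:prelim}

The input is a directed graph $G=(V,E)$, with $E\subseteq V^2$, and two
vertices $s$ and $t$. By adding isolated vertices we assume that
$V=\{0,1,\ldots,n-1\}$, where $n=2^q$ and $q\geq 1$. We also put a loop at
every vertex. Then $t$ is reachable from $s$ if and only if some walk with
exactly $n$ edges leads from $s$ to $t$. To guess a vertex is to guess its $q$
bits.

We write $\TIUSP(T,S)$ for the class of languages accepted in time $\calo(T)$
and space $\calo(S)$ by a nondeterministic machine with at most one accepting
computation on each input. The union of these classes over all polynomials $T$
is $\pUSP(S)$.

A {\em run} of a procedure is one of its computation paths. A procedure
{\em computes $y$ unambiguously} if exactly one run returns a value, that value
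is $y$, and every other run halts and rejects. If a program is deterministic
apart from calls to such procedures, then it has exactly one run on which no
call rejects, and on that run every call returns the correct value.

\section{Paying for Midpoints}
\label{sec:result}

Let $M:=n^{q+1}$. Algorithm~\ref{algo:walk} is our only source of
nondeterminism. To {\em pay} an amount is to add it to a global register
$\cost$, and the {\em cost} of a run is the total that it pays.

\begin{algorithm}[ht]
\DontPrintSemicolon
\eIf{$j=0$}{
  \lIf{$(u,v)\notin E$}{pay $M$}
}{
  guess $x\in V$ and pay $x\cdot n^{q-j}$\;
  $\Walk(j-1,u,x)$; $\Walk(j-1,x,v)$\;
}
\caption{$\Walk(j,u,v)$, for $0\leq j\leq q$ and $u,v\in V$}
\label{algo:walk}
\end{algorithm}

Let $\dist_j(u,v)$ be the least cost of a run of $\Walk(j,u,v)$, and let
$D_j:=\sum_{u,v\in V}\dist_j(u,v)$. Then $D_0=M(n^2-|E|)$. The two recursive
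calls make their guesses independently, so for $1\leq j\leq q$,
\begin{equation}
\label{eq:rec}
\dist_j(u,v)=\min_{x\in V}
\bigl(x\cdot n^{q-j}+\dist_{j-1}(u,x)+\dist_{j-1}(x,v)\bigr).
\end{equation}

The runs of $\Walk(j,u,v)$ correspond one to one to the vertex sequences
$u=x_0,x_1,\ldots,x_{2^j}=v$. A run pays $M$ for each step $(x_{i-1},x_i)$ that
is not an edge. It makes fewer than $n$ guesses and pays less than $n^q$ for
each, hence less than $M$ for all of them together. So every run costs less
than $(n+1)M$, and it costs less than $M$ exactly when its sequence is a walk
in $G$. In particular,
\begin{equation}
\label{eq:reach}
t \text{ is reachable from } s \iff \dist_q(s,t)<M.
\end{equation}

\subsection{Deciding reachability}

\begin{theorem}
\label{thm:reach}
Algorithm~\ref{algo:main} computes unambiguously whether $t$ is reachable from
$s$. Each of its runs takes polynomial time and $\calo(\log^2 n)$ space.
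\end{theorem}

Theorem~\ref{thm:main} follows. Given a language in $\NL$, run
Algorithm~\ref{algo:main} on the output of its logspace reduction to
reachability, recomputing bits of that output deterministically when needed,
and accept if the answer is yes.

The algorithm calls a procedure $\Lookup$, given in Section~\ref{sec:dist},
which recovers $\dist_j(u,v)$ from $D_j$.

\begin{algorithm}[ht]
\DontPrintSemicolon
$D:=M(n^2-|E|)$\;
\For{$j:=1$ \KwTo $q$}{
  $\displaystyle D':=\sum_{u,v\in V}\ \min_{x\in V}
   \bigl(x\cdot n^{q-j}+\Lookup(j-1,D,u,x)+\Lookup(j-1,D,x,v)\bigr)$\;
  $D:=D'$\;
}
\Return whether $\Lookup(q,D,s,t)<M$\;
\caption{Decides whether $t$ is reachable from $s$}
\label{algo:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Initially $D=D_0$. Suppose that exactly one run reaches round $j$, and that it
has $D=D_{j-1}$. By Lemma~\ref{lem:lookup} below, every call in this round
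unambiguously computes the corresponding value of $\dist_{j-1}$. Hence exactly
one run completes the round, and by \eqref{eq:rec} it has $D=D_j$. After round
$q$ the last call unambiguously computes $\dist_q(s,t)$, and the answer is
correct by \eqref{eq:reach}.

There are at most $2qn^3+1$ calls, and they reuse the same space. Outside them
we store the loop indices, $D$, a running sum, a running minimum and the
current term. These numbers are $\calo(n^3M)$, so each has $\calo(\log^2 n)$
bits. The time and space bounds now follow from Lemma~\ref{lem:lookup}.
\end{proof}

\subsection{Uniqueness of the cheapest run}

\begin{lemma}
\label{lem:unique}
For $0\leq j\leq q$ and $u,v\in V$, exactly one run of $\Walk(j,u,v)$ has cost
$\dist_j(u,v)$.
\end{lemma}

\begin{proof}
For $j=0$ there is only one run. Let $j\geq1$. Every payment inside the two
recursive calls is a multiple of $n^{q-j+1}$. Since $0\leq x<n$, the cost of a
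run with first guess $x$ leaves the remainder $x\cdot n^{q-j}$ modulo
$n^{q-j+1}$. Hence all cheapest runs have the same first guess. A cheapest run
must also be cheapest in each of the two recursive calls, and by induction this
determines the rest of it.
\end{proof}

\subsection{Computing $\dist_j$ from its sum}
\label{sec:dist}

\begin{algorithm}[ht]
\DontPrintSemicolon
$\total:=0$\;
\ForEach{$(u,v)\in V^2$, in lexicographic order}{
  $\cost:=0$; $\Walk(j,u,v)$; $\total:=\total+\cost$\;
  \lIf{$(u,v)=(a,b)$}{$d:=\cost$}
}
\lIf{$\total\neq D$}{halt and reject}
\Return $d$\;
\caption{$\Lookup(j,D,a,b)$}
\label{algo:lookup}
\end{algorithm}

\begin{lemma}
\label{lem:lookup}
For $0\leq j\leq q$ and $a,b\in V$, the call $\Lookup(j,D_j,a,b)$ of
Algorithm~\ref{algo:lookup} computes $\dist_j(a,b)$ unambiguously. Each of its
runs takes polynomial time and $\calo(\log^2 n)$ space.
\end{lemma}

\begin{proof}
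The pair $(u,v)$ contributes at least $\dist_j(u,v)$ to $\total$. So the final
total is $D_j$ if and only if each of the $n^2$ calls to $\Walk$ follows a
cheapest run. By Lemma~\ref{lem:unique} this happens on exactly one run of
$\Lookup$, and on that run $d=\dist_j(a,b)$.

Each of these calls has a recursion tree with fewer than $2n$ nodes, so the
time is polynomial. Payments go to a global register, so a stack frame holds
only $j,u,v,x$ and a return address. There are at most $q+1$ frames, each of
$\calo(\log n)$ bits. The numbers $\cost$, $\total$, $d$ and $D_j$ are less
than $n^2(n+1)M=2^{\calo(\log^2 n)}$. Thus the space is $\calo(\log^2 n)$.
\end{proof}

The version for larger space bounds in \cite{KT16} follows in the usual way.

\begin{corollary}
If $S(n)\geq\log n$, then
$\NSPACE(S(n))\subseteq\TIUSP(2^{\calo(S(n))},S(n)^2)$.
\end{corollary}

\begin{proof}
Fix a machine using space $\calo(S(n))$ and an input of length $n$. For
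$m\geq\log n$, take the graph of its configurations on $m$ work cells. Add one
vertex entered on acceptance and another entered on exceeding $m$ cells. This
graph has $2^{\calo(m)}$ vertices, and its edges can be tested in space
$\calo(m)$. For $m=\lceil\log n\rceil,\lceil\log n\rceil+1,\ldots$, use
Theorem~\ref{thm:reach} to decide whether the second new vertex is reachable
from the initial configuration. The answer is first negative at some
$m=\calo(S(n))$. At that point use Theorem~\ref{thm:reach} once more, and
accept if the first new vertex is reachable.
\end{proof}

\begin{thebibliography}{vMP17}

\bibitem[Hoz26]{Hoz26}
W.~Hoza.
\newblock Proof that $\NL=\UL$, 2026.
\newblock Cited from the account in \cite{PV26}.

\bibitem[Imm88]{Imm88}
N.~Immerman.
\newblock Nondeterministic space is closed under complementation.
\newblock {\em SIAM Journal on Computing}, 17(5):935--938, 1988.

\bibitem[KT16]{KT16}
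V.~A.~T. Kallampally and R.~Tewari.
\newblock Trading determinism for time in space bounded computations.
\newblock arXiv:1606.04649, 2016.

\bibitem[PV26]{PV26}
A.~Pavan and N.~V. Vinodchandran.
\newblock $\mathsf{LogCFL}=\mathsf{UAuxPDA}(O(\log n),\mathrm{poly}(n))$.
\newblock arXiv:2611.30892, 2026.

\bibitem[RA00]{RA00}
K.~Reinhardt and E.~Allender.
\newblock Making nondeterminism unambiguous.
\newblock {\em SIAM Journal on Computing}, 29(4):1118--1131, 2000.

\bibitem[Sav70]{Sav70}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape
complexities.
\newblock {\em Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[Sze88]{Sze88}
R.~Szelepcs\'enyi.
\newblock The method of forced enumeration for nondeterministic automata.
\newblock {\em Acta Informatica}, 26(3):279--284, 1988.

\bibitem[vMP17]{vMP17}
D.~van Melkebeek and G.~Prakriya.
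\newblock Derandomizing isolation in space-bounded settings.
\newblock In {\em 32nd Computational Complexity Conference}, 2017.
\newblock Also ECCC TR17-052.

\bibitem[Zwi02]{Zwi02}
U.~Zwick.
\newblock All pairs shortest paths using bridging sets and rectangular matrix
multiplication.
\newblock {\em Journal of the ACM}, 49(3):289--317, 2002.
\newblock arXiv:cs/0008011.

\end{thebibliography}

\end{document}
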